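\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pto}{\xrightarrow{\,\Prob\,}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Limit Laws for Consensus Protocols\\ on the Complete Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Becker and Panagiotou recently determined the asymptotic distribution of the time that a majority-type protocol needs to bring $n$ vertices with two opinions to consensus. This time equals $\frac12\log_\gamma n+\log_m\ln n$, up to a fluctuation that is described by a Gaussian random variable and a periodic function. We give a short, self-contained proof of their theorem for the full class of protocols. The main observation is that the logarithm of the share of an opinion, truncated at the level of one vertex, follows a piecewise linear recursion up to an error of bounded mean. Hence the same first moment argument controls both the departure from the balanced state and the extinction of the losing opinion. The proof also identifies the winner, and it tolerates an adversary who changes $o(\sqrt n)$ opinions per round.
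\end{abstract}

\section{Introduction}

In this paper we give a simpler proof of the main theorem of Becker and Panagiotou~\cite{BP} on the runtime of consensus protocols. In such a protocol the $n$ vertices of a complete graph hold one of two opinions, $X$ or $Y$, and revise them in synchronous rounds until only one opinion is left. Most results in this area determine the order of magnitude of the number of rounds, see the survey~\cite{BCN}. The theorem in~\cite{BP} goes much further and determines its asymptotic distribution.

\paragraph{Example: \texttt{$3$-maj}.} Suppose that in each round every vertex looks at three random vertices and takes over the opinion that it sees at least twice. An opinion with share $y$ then has expected share $f(y)=3y^2-2y^3$ one round later. Thus a small lead grows by a factor of about $3/2$ per round, while a small share is roughly squared. Accordingly, if $n/2+d\sqrt n$ vertices start with $X$, consensus takes $\frac12\log_{3/2}n+\log_2\ln n$ rounds, up to a stochastically bounded term. A single Gaussian variable with mean $d$ and variance $1/5$ decides the rest: its sign selects the winner, and its modulus determines the bounded term.

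\subsection{Model \& Results}

We work with the class of protocols from~\cite{BP}.

\begin{definition}\label{def:f}
Let $m\ge2$ be an integer, $\gamma>1$ and $\beta>0$. A \emph{majority-type update function} with these parameters is a $C^{m+1}$ map $f:[0,1]\to[0,1]$ that is convex on $[0,1/2]$, satisfies $f(1-x)=1-f(x)$, and has the expansions
\[
f(x)=\beta x^m+O(x^{m+1}),\qquad f(1/2+x)=1/2+\gamma x+O(x^2)\qquad(x\to0).
\]
\end{definition}

Fix such an $f$ and a number $d\in\R$. The number $X_t$ of vertices with opinion $X$ after $t$ rounds is the Markov chain with a deterministic initial value in $[0,n]$ and binomial transitions,
\[
X_0=n/2+d\sqrt n+o(\sqrt n),\qquad X_{t+1}\sim\Bin\big(n,f(X_t/n)\big)\ \text{ given }X_t .
\]
By the symmetry of $f$, the chain $Y_t=n-X_t$ has the same transitions. The \emph{runtime} $R_n$ is the first $t$ with $X_t\in\{0,n\}$, and the \emph{dominating opinion} $D_n$ is the opinion that is left at that time. We write $f^{(k)}$ for the $k$-th iterate of $f$, and \emph{whp} for ``with probability $1-o(1)$ as $n\to\infty$''. Throughout, $Z$ is Gaussian with mean $d$ and variance $1/(4(\gamma^2-1))$.

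\begin{theorem}[{\cite[Theorem 1.2]{BP}}]\label{thm:winner}
As $n\to\infty$, $\Prob(D_n=X)\to\Prob(Z\ge0)$ and $\Prob(D_n=Y)\to\Prob(Z\le0)$.
\end{theorem}

The main theorem involves the function
\begin{equation}\label{eq:g}
g(x)=1-x+\lim_{a\to\infty}\lim_{b\to\infty}\Big(b-a-\log_m\big|\ln f^{(b)}(1/2-\gamma^{-a-x})\big|\Big),\qquad x\in\R,
\end{equation}
where $a$ and $b$ run through the integers. We show in Lemma~\ref{lem:functions} that the limits exist and that $g$ is continuous and $1$-periodic.

\begin{theorem}[{\cite[Theorem 1.3]{BP}}]\label{thm:main}
Let $Z_n=\frac12\log_\gamma(n/Z^2)$ and $\tau_n=Z_n+\log_m\ln n+g(Z_n)$. Then
\[
\sup_{s\in\mathbb Z}\big|\Prob(R_n\ge s)-\Prob(\tau_n\ge s)\big|\to0\qquad\text{as }n\to\infty.
\]
\end{theorem}

We prove both theorems at once, in the following form.

\begin{theorem}\label{thm:coupling}
The chains for all $n$ and the variable $Z$ can be defined on one probability space so that whp $R_n=\lfloor\tau_n\rfloor$, and $D_n$ is $X$ if $Z>0$ and $Y$ if $Z<0$.
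\end{theorem}

Theorem~\ref{thm:winner} is immediate from this. So is Theorem~\ref{thm:main}, since the supremum there is at most $\Prob(R_n\ne\lfloor\tau_n\rfloor)$. We use no result of~\cite{BP}, and the only limit theorem that we quote is the central limit theorem for the binomial distribution. Becker and Panagiotou also point out that their analysis withstands an adversary who changes $o(\sqrt n)$ opinions per round. We prove this extension in Section~\ref{sec:adversary}.

\paragraph{Further Related Work.} The only earlier proof of Theorem~\ref{thm:main} that we know of is the original one, which goes through twelve lemmas. It cuts the process at three times, two of them random, follows the trajectory by concentration bounds, and encloses the runtime by stochastic domination in a fourfold limit. The properties of $g$ come from a description of all solutions of a functional equation and from bounds on derivatives of iterates.

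We keep the overall picture of~\cite{BP}: a Gaussian start, a passage along the iterates of $f$, and extinction once the share of an opinion falls below $n^{-1/m}$. Estimate~\eqref{eq:linear} below is a first moment version of their Lemma~1.9, and the functions $\psi_a$ and the series in~\eqref{eq:B} occur in their study of $g$.

Our treatment of the first phase follows Chigansky, Jagers and Klebaner~\cite{CJK18,CJK19}, who study populations that grow from a few individuals; see also~\cite{BCK}. A quantile coupling, the propagation of mean errors by a Lipschitz bound, and a limit of rescaled iterates whose strict monotonicity comes from its functional equation are all found in~\cite{CJK19}, with a branching process in place of our Gaussian series. The functions $\psi$ and $B$ below are real versions of the Koenigs--Poincar\'e linearization and of the logarithm of the B\"ottcher coordinate~\cite[\S\S8--9]{Milnor}. What we add to these ideas is the logarithmic estimate~\eqref{eq:log}, which lets the method for the first phase handle the last phase too, and a short convexity argument for the strict monotonicity of $B$.

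For runtime bounds with many opinions or on other graphs we refer to~\cite{DRSSV,GL,SS}. Periodic limit laws are also known for rumor spreading~\cite{DPR}, and the logarithm of the modulus of a Gaussian is familiar from exit times of diffusions near an unstable equilibrium~\cite{Bakhtin}.

\paragraph{Open problems.} Our argument gives no rate of convergence. It also leaves open the question from~\cite{BP} about the moments of the runtime.

\subsection{Proof Overview}\label{sec:overview}

We begin with the coupling. Let $G_1,G_2,\dots$ be independent $\mathcal N(0,1/4)$ variables and let $\Phi$ be the standard normal distribution function, so that the variables $U_t=\Phi(2G_t)$ are uniform on $(0,1)$. For every $n$, define $X_{t+1}$ to be the $U_{t+1}$-quantile of $\Bin(n,f(X_t/n))$. Here the $u$-quantile of a distribution function $F$ is $\min\{x:F(x)\ge u\}$. This chain has the required law, and so does
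\[
Z:=d+\sum_{j\ge1}\gamma^{-j}G_j,
\]
since $\frac14\sum_{j\ge1}\gamma^{-2j}=1/(4(\gamma^2-1))$.

Write $x_t=X_t/n$ and $y_t=Y_t/n$. We observe the share $y_t$ both directly and on a truncated logarithmic scale, through
\[
\ell_t:=L(y_t),\qquad\text{where}\quad L(y):=-\ln\max\{y,1/n\}.
\]
The first lemma is our only estimate for the process over many rounds. It holds from every starting point and at all times, even after consensus, which is why we need no stopping times. The letter $C$ denotes constants that depend only on $f$.

\begin{lemma}\label{lem:errors}
For all $n\ge2$ and all integers $t,k\ge0$,
\begin{align}
\E\big|y_{t+k}-f^{(k)}(y_t)\big|&\le C\gamma^k/\sqrt n,\label{eq:linear}\\
\E\big|\ell_{t+k}-\min\{m^k\ell_t,\ln n\}\big|&\le Cm^k.\label{eq:log}
\end{align}
\end{lemma}

To each of the two scales belongs a limit of iterates. Extend $f$ to $\R$ by $f=0$ on $(-\infty,0)$ and $f=1$ on $(1,\infty)$. For $z\in\R$ and $y\in(0,1]$ put
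\[
\psi_a(z):=f^{(a)}(1/2-\gamma^{-a}z),\qquad
\psi(z):=\lim_{a\to\infty}\psi_a(z),\qquad
B(y):=\lim_{b\to\infty}m^{-b}\big|\ln f^{(b)}(y)\big|.
\]
The existence of these limits is part of Lemma~\ref{lem:functions}. In the next two lemmas, $T=T(n)$ and $S=S(n)$ are deterministic nonnegative integers, $n$ may tend to infinity along a subsequence, and $\pto$ denotes convergence in probability. The first phase takes about $\frac12\log_\gamma n$ rounds and turns $Z$ into a lead of linear size.

\begin{lemma}\label{lem:escape}
If $\gamma^T/\sqrt n\to\theta\in(0,\infty)$, then $y_T\pto\psi(\theta Z)$ and $x_T\pto\psi(-\theta Z)$.
\end{lemma}

The second phase takes about $\log_m\ln n$ rounds, and $B$ tells us exactly when it ends.

\begin{lemma}\label{lem:extinction}
Suppose that $y_T\pto V$ for a random variable $V$ with values in $(0,1]$, that $m^S/\ln n\to\lambda\in(0,\infty)$, and that $\Prob(\lambda B(V)=1)=0$. Then whp
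\[
y_{T+S}=0\quad\Longleftrightarrow\quad\lambda B(V)>1.
\]
The same statement holds with $(x_t)$ in place of $(y_t)$.
\end{lemma}

Together, the two lemmas express the runtime through $B\circ\psi$. It remains to recognize this composition as $g$ in other coordinates.

\subsection{Technical preliminaries}

We first record three consequences of Definition~\ref{def:f}.
\begin{itemize}
\item[(F1)] Since $f(0)=0$ and $f$ is convex on $[0,1/2]$ and positive just to the right of $0$, the ratio $f(y)/y$ is positive and nondecreasing on $(0,1/2]$. Together with symmetry, this shows that $f$ is strictly increasing on $[0,1]$. The ratio is less than $1$ just to the left of $1/2$, because $\gamma>1$. Hence $f(y)<y$ and $f^{(b)}(y)\to0$ for all $y\in(0,1/2)$.
\item[(F2)] By convexity and symmetry, $f$ is $\gamma$-Lipschitz on $\R$. With the expansion at $1/2$ this gives $|f(1/2+x)-1/2-\gamma x|\le Cx^2$ for all $x\in\R$.
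\item[(F3)] The function $q(y):=\ln(f(y)/y^m)$, with $q(0):=\ln\beta$, is continuous on $[0,1]$. In particular, $f(y)=\Theta(y^m)$ on all of $[0,1]$.
\end{itemize}

\begin{lemma}\label{lem:functions}
The limits $\psi$ and $B$ exist, $\psi$ takes values in $(0,1)$, and $\psi(-z)=1-\psi(z)$. The function $H:=B\circ\psi$ is continuous, vanishes on $(-\infty,0]$, and is strictly increasing on $[0,\infty)$. The limits in~\eqref{eq:g} exist, and
\begin{equation}\label{eq:H}
H(\gamma z)=mH(z),\qquad x+g(x)=1-\log_mH(\gamma^{-x}).
\end{equation}
In particular, $g$ is continuous and $1$-periodic.
\end{lemma}

Finally, we will twice exchange limits in the following standard way. If $A_{n,k}\pto A^{(k)}$ as $n\to\infty$ for each $k$, and $A^{(k)}\pto A$ as $k\to\infty$, then
\begin{equation}\label{eq:exchange}
\lim_{k\to\infty}\limsup_{n\to\infty}\E|A_n-A_{n,k}|=0\quad\text{implies}\quad A_n\pto A.
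\end{equation}
This is the triangle inequality for the metric $\E\min\{|A-A'|,1\}$ of convergence in probability.

\section{Proofs}

We derive the theorems from the four lemmas and then prove the lemmas. The proof of Lemma~\ref{lem:functions} is deterministic and uses only (F1)--(F3).

\subsection{Proof of Theorems \ref{thm:winner}--\ref{thm:coupling}}\label{sec:mainproof}

As noted above, it suffices to prove Theorem~\ref{thm:coupling}. Let $T=\lfloor\frac12\log_\gamma n\rfloor$ and $S=\lfloor\log_m\ln n\rfloor$. Every subsequence of the integers $n$ has a further subsequence along which
\[
\gamma^T/\sqrt n\to\theta\in[1/\gamma,1]\qquad\text{and}\qquad m^S/\ln n\to\lambda\in[1/m,1],
\]
so we may assume that these limits exist. By Lemma~\ref{lem:functions}, the variable $W:=\lambda H(\theta|Z|)$ is almost surely positive and has no atoms. Moreover, $\lambda H(\theta Z)$ equals $W$ if $Z>0$ and $0$ otherwise, while $\lambda H(-\theta Z)$ equals $W$ if $Z<0$ and $0$ otherwise. For fixed $j\in\mathbb Z$ we apply Lemma~\ref{lem:escape} and then Lemma~\ref{lem:extinction}, with $S+j$ and $m^j\lambda$ in place of $S$ and $\lambda$. We obtain that whp
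\begin{equation}\label{eq:equiv}
\begin{aligned}
Y_{T+S+j}=0&\quad\Longleftrightarrow\quad Z>0\ \text{ and }\ m^jW>1,\\
X_{T+S+j}=0&\quad\Longleftrightarrow\quad Z<0\ \text{ and }\ m^jW>1.
\end{aligned}
\end{equation}
The least integer $j$ with $m^jW>1$ is $J:=\lfloor1-\log_mW\rfloor$. For fixed $K$, whp~\eqref{eq:equiv} holds for all $|j|\le K$. As $J$ is almost surely finite and does not depend on $n$, it follows that whp~\eqref{eq:equiv} holds for $j=J-1$ and $j=J$. Since consensus is absorbing, whp $R_n=T+S+J$, and $D_n$ is $X$ if $Z>0$ and $Y$ if $Z<0$.

On the other hand, $\gamma^{-Z_n}=|Z|/\sqrt n$, so~\eqref{eq:H} and the continuity of $H$ give, almost surely,
\[
\tau_n-T-S=1-\log_m\Big(\frac{m^S}{\ln n}\,H\Big(\frac{\gamma^T}{\sqrt n}|Z|\Big)\Big)\longrightarrow1-\log_mW.
\]
The limit is almost surely not an integer. Hence whp $\lfloor\tau_n\rfloor=T+S+J=R_n$.\qed

\subsection{Proof of Lemma \ref{lem:errors}}

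Let $\phi$ be $\kappa$-Lipschitz with $\kappa>1$, and let $(V_t)$ be random variables with $\E|V_{t+1}-\phi(V_t)|\le\delta$ for all $t$. Then $e_k:=\E|V_{t+k}-\phi^{(k)}(V_t)|$ satisfies $e_0=0$ and $e_{k+1}\le\delta+\kappa e_k$, whence
\begin{equation}\label{eq:propagation}
\E\big|V_{t+k}-\phi^{(k)}(V_t)\big|\le\delta\kappa^k/(\kappa-1).
\end{equation}
Given $y_t$, the variable $y_{t+1}$ has mean $f(y_t)$ and variance at most $1/n$. So~\eqref{eq:propagation} with $\phi=f$, $\kappa=\gamma$ and $\delta=1/\sqrt n$ proves~\eqref{eq:linear}.

For~\eqref{eq:log} we take $\phi(\ell)=\min\{m\ell,\ln n\}$ and $\kappa=m$. Then $\phi^{(k)}(\ell_t)=\min\{m^k\ell_t,\ln n\}$, and we need $\E|\ell_{t+1}-\phi(\ell_t)|\le C$. Now $\phi(\ell_t)=L(y_t^m)$, which by (F3) differs from $L(f(y_t))$ by at most $\max|q|$. After conditioning on $y_t$, it is therefore enough to show that
\begin{equation}\label{eq:binlog}
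\E\big|L(N/n)-L(p)\big|\le4\qquad\text{for }N\sim\Bin(n,p)\text{ and every }p\in[0,1].
\end{equation}
The left side is $\E|\ln\rho|$, where $\rho=\max\{N,1\}/\max\{np,1\}$. From $\max\{N,1\}\le N+1$ we get $\E\rho\le2$. If $np\le1$, then $\rho^{-1}\le1$. Otherwise, the identity $\frac1{i+1}\binom ni=\frac1{n+1}\binom{n+1}{i+1}$ gives
\[
\E\rho^{-1}\le2np\,\E\frac1{N+1}=2np\,\frac{1-(1-p)^{n+1}}{(n+1)p}\le2.
\]
Since $|\ln\rho|\le\rho+\rho^{-1}$, this proves~\eqref{eq:binlog}.\qed

\subsection{Proof of Lemma \ref{lem:escape}}

Put $u_k=\sqrt n\,(x_k-1/2)$ and $\zeta_k=d+\sum_{j=1}^k\gamma^{-j}G_j$. Fix an outcome of $G_1,G_2,\dots$. We claim that $u_k\to\gamma^k\zeta_k$ as $n\to\infty$, for each fixed $k$. For $k=0$ this is the assumption on $X_0$. If the claim holds for $k$, then
\[
p_n:=f(x_k)=1/2+\big(\gamma^{k+1}\zeta_k+o(1)\big)/\sqrt n.
\]
Since $p_n\to1/2$, the central limit theorem says that the law of $(\Bin(n,p_n)-np_n)/\sqrt n$ tends to $\mathcal N(0,1/4)$. The limiting distribution function is continuous and strictly increasing, so the quantiles converge as well. By the definition of the coupling this means that $\sqrt n\,(x_{k+1}-p_n)\to G_{k+1}$. Thus $u_{k+1}\to\gamma^{k+1}\zeta_k+G_{k+1}=\gamma^{k+1}\zeta_{k+1}$, as claimed.

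The functions $\psi_a$ are $1$-Lipschitz by (F2), and they converge to $\psi$. As $y_k=1/2-u_k/\sqrt n$, we obtain, almost surely,
\[
f^{(T-k)}(y_k)=\psi_{T-k}\big(\gamma^{T-k}u_k/\sqrt n\big)\xrightarrow[n\to\infty]{}\psi(\theta\zeta_k)\xrightarrow[k\to\infty]{}\psi(\theta Z).
\]
By~\eqref{eq:linear}, $\limsup_n\E|y_T-f^{(T-k)}(y_k)|\le C\theta\gamma^{-k}$. So~\eqref{eq:exchange} gives $y_T\pto\psi(\theta Z)$, and then $x_T=1-y_T\pto\psi(-\theta Z)$.\qed

\subsection{Proof of Lemma \ref{lem:extinction}}

We first locate the process one round earlier, at time $t=T+S-1$. For fixed $k$, estimate~\eqref{eq:linear} gives $y_{T+k}\pto f^{(k)}(V)>0$, and hence $\ell_{T+k}\pto|\ln f^{(k)}(V)|$. Therefore, in probability,
\[
A_{n,k}:=\min\Big\{\frac{m^{S-k}\ell_{T+k}}{\ln n},m\Big\}
\xrightarrow[n\to\infty]{}\min\Big\{\frac{\lambda|\ln f^{(k)}(V)|}{m^k},m\Big\}
\xrightarrow[k\to\infty]{}\min\{\lambda B(V),m\}=:A.
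\]
Let $A_n=m\ell_t/\ln n$. Applying~\eqref{eq:log} to the $S-1-k$ rounds from $T+k$ to $t$, we find that $\limsup_n\E|A_n-A_{n,k}|\le C\lambda m^{-k}$. So~\eqref{eq:exchange} gives $A_n\pto A$.

For the last round, fix $\varepsilon\in(0,1)$ and note that $\max\{y_t,1/n\}^m=n^{-A_n}$. By (F3):
\begin{itemize}
\item if $A_n\ge1+\varepsilon$, then $y_t^m\le n^{-1-\varepsilon}$ and $\Prob(y_{t+1}>0\mid y_t)\le nf(y_t)=O(n^{-\varepsilon})$;
\item if $A_n\le1-\varepsilon$, then $y_t^m\ge n^{-1+\varepsilon}$ and $\Prob(y_{t+1}=0\mid y_t)\le e^{-nf(y_t)}=e^{-\Omega(n^\varepsilon)}$.
\end{itemize}
Hence the events $\{A_n\ge1+\varepsilon,\ y_{t+1}>0\}$ and $\{A_n\le1-\varepsilon,\ y_{t+1}=0\}$ have probability $o(1)$. Since whp $|A_n-A|\le\varepsilon$, the symmetric difference of $\{y_{t+1}=0\}$ and $\{A>1\}=\{\lambda B(V)>1\}$ has probability at most $\Prob(|A-1|\le2\varepsilon)+o(1)$. As $\Prob(A=1)=0$, the claim follows by letting $\varepsilon\to0$.

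This argument and the proof of Lemma~\ref{lem:errors} use only the transition law of $(y_t)$, so they apply to $(x_t)$ as well.\qed

\subsection{Proof of Lemma \ref{lem:functions}}

\noindent\underline{1. The function $\psi$:} By (F2),
\[
|\psi_{a+1}(z)-\psi_a(z)|\le\gamma^a\big|f(1/2-\gamma^{-a-1}z)-(1/2-\gamma^{-a}z)\big|\le C\gamma^{-a}z^2.
\]
Summing over $a$ shows that $\psi$ exists and that $\psi(z)=1/2-z+O(z^2)$. Like every $\psi_a$ with $a\ge1$, the limit is $1$-Lipschitz, takes values in $[0,1]$, and satisfies $\psi(-z)=1-\psi(z)$. From $\psi_{a+1}(\gamma z)=f(\psi_a(z))$ we get $\psi(\gamma z)=f(\psi(z))$.

Suppose that $\psi(z)=\psi(z')$. Since $f$ is injective on $[0,1]$, it follows that $\psi(\gamma^{-k}z)=\psi(\gamma^{-k}z')$ for all $k\ge0$. The expansion of $\psi$ then gives $z-z'=O(\gamma^{-k})$, so $z=z'$. Thus $\psi$ is continuous and injective with $\psi'(0)=-1$. It is therefore strictly decreasing on $\R$, and so omits the values $0$ and $1$.

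\medskip
\noindent\underline{2. The function $B$:} Iterating $\ln f(y)=m\ln y+q(y)$ shows that $B$ exists and that
\begin{equation}\label{eq:B}
B(y)=-\ln y-r(y),\qquad\text{where}\quad r(y):=\sum_{j\ge0}m^{-j-1}q\big(f^{(j)}(y)\big).
\end{equation}
By (F3) the series converges uniformly, so $r$ is continuous on the closed interval $[0,1]$. The definition of $B$ gives $B(f(y))=mB(y)$. It also gives $B=0$ on $[1/2,1]$, since $f$ maps this interval into itself.

Let $0<v<w<1/2$, and put $v_b=f^{(b)}(v)$ and $w_b=f^{(b)}(w)$. By (F1) both sequences tend to $0$, and $w_b/v_b$ is nondecreasing in $b$ because $f(y)/y$ is nondecreasing in $y$. Hence, as $b\to\infty$,
\[
m^b\big(B(v)-B(w)\big)=B(v_b)-B(w_b)=\ln(w_b/v_b)+r(w_b)-r(v_b)\ge\ln(w/v)-o(1).
\]
The right side is eventually positive, so $B(v)>B(w)$. By continuity, $B$ is strictly decreasing on $(0,1/2]$. Together with Step~1 this proves all claims about $H=B\circ\psi$.

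\medskip
\noindent\underline{3. The function $g$:} Put $z=\gamma^{-x}$. For large $a$ we have $\psi_a(z)\in(0,1/2)$, and for $b\ge a$ the expression under the limits in~\eqref{eq:g} equals
\[
-\log_m\Big(m^{-(b-a)}\big|\ln f^{(b-a)}(\psi_a(z))\big|\Big)\xrightarrow[b\to\infty]{}-\log_mB(\psi_a(z))\xrightarrow[a\to\infty]{}-\log_mH(z).
\]
This is the second identity in~\eqref{eq:H}.\qed

\section{Majority-type Protocols with an Adversary}\label{sec:adversary}

The proof of the main theorem is complete, and we close with the extension mentioned in the introduction. Fix a sequence $\alpha_n=o(n^{-1/2})$. At each time $t$ an adversary, who knows the past but not the future, replaces the shares $x_t,y_t$ by $x_t'\in[0,1]$ and $y_t'=1-x_t'$, where $|x_t'-x_t|\le\alpha_n$. Then $X_{t+1}$ is drawn from $\Bin(n,f(x_t'))$. We keep the definitions of $R_n$ and $D_n$. Thus consensus is tested before the adversary moves, since otherwise one changed vertex per round would prevent it forever.

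\begin{theorem}
Theorems~\ref{thm:winner}--\ref{thm:coupling} hold for every such adversary.
\end{theorem}

\begin{proof}
We use the same quantile coupling. Since $m\ge2$, we have $\alpha_n=o(n^{-1/m})$. For large $n$ the lemmas carry over as follows. In Lemma~\ref{lem:errors}, replacing $y_t$ by $y_t'$ changes $f(y_t)$ by at most $\gamma\alpha_n$, and it changes $L(y_t^m)=-m\ln\max\{y_t,n^{-1/m}\}$ by at most $m\ln2$. So both one-round errors keep their order. In Lemma~\ref{lem:escape}, $p_n$ changes by $o(n^{-1/2})$, which its expansion allows. In the two cases at the end of the proof of Lemma~\ref{lem:extinction}, $nf(y_t')$ still tends uniformly to $0$ and to $\infty$, respectively.

Section~\ref{sec:mainproof} used one further fact, namely that consensus is absorbing. The following substitute, applied to both opinions at the times $T+S+j$ with $|j|\le K$, is enough: for deterministic $t=O(\ln n)$, the probability that $y_t>0$ although $y_i=0$ for some $i<t$ is $o(1)$. To prove it, note that if $y_i\le n^{-3/4}$, then the conditional mean of $Y_{i+1}$ is at most $\delta_n:=nf(n^{-3/4}+\alpha_n)=o(1)$. Markov's inequality gives
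\[
\Prob\big(y_i\le n^{-3/4}<y_{i+1}\big)\le\delta_nn^{-1/4}
\qquad\text{and}\qquad
\Prob\big(y_{t-1}\le n^{-3/4},\ y_t>0\big)\le\delta_n.
\]
So the probability in question is at most $t\delta_nn^{-1/4}+\delta_n=o(1)$.
\end{proof}

\end{document}
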